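\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\operatorname{Def}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Automorphisms and the base of a Kuranishi family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group of a projective manifold need not act on its Kuranishi
space: for the product of the Hirzebruch surface $\F_n$ with an elliptic curve
it does so exactly when $n\le 4$. For $\F_n$ itself, with $n\ge5$, the
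isomorphism classes in the Kuranishi space are not the orbits of any
finite-dimensional Lie group.
\end{abstract}

\maketitle

The complex structures near that of a compact manifold $X$ are often pictured as
the points of its Kuranishi space $\Def X$ taken modulo $\Aut X$. The picture
presupposes that this group acts on that space. Every automorphism of $X$ does
induce one of $\Def X$, but since the Kuranishi family \cite{kuranishi} is only
semi-universal, the induced automorphism is in general determined only to first
order. One must therefore ask whether the choices can be made consistently.

Let $(R,\m)$ be the completed local ring of $\Def X$, so that the dual of
$\m/\m^2$ is $H^1(X,T_X)$. By an {\bf action} of $\Aut X$ on $\Def X$ we mean an
action on the formal spectrum of $R$ whose linear part is the natural
representation on $H^1(X,T_X)$. No continuity is required, nor any compatibility
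with the family. An {\bf infinitesimal action} is an action of the Lie algebra
$H^0(X,T_X)$ by derivations of $R$, again with the natural linear part. When $R$
is replaced by $R/\m^{k+1}$ we speak of an action {\bf to order $k$}.

Actions exist in many cases. If the Kuranishi family is universal, as it is when
$X$ has no vector fields, there are no choices to make, cf.\ \cite{wavrik}. If
$\Def X$ is smooth, or more generally isomorphic to its tangent cone, one can use
the linear action on that cone. Pinkham \cite{pinkham} for the multiplicative
group, and Rim \cite{rim} for all linearly reductive groups, showed that the whole
formal semi-universal family can be made equivariant. Doan \cite{doan2} proved the
analytic counterpart. Rim's problem is what remains of this when the group is not
reductive.

The closest earlier result is also due to Doan \cite{doan1,doan3}, who proved that
the action of $\Aut\F_2$ on the Hirzebruch surface $\F_2$ does not extend to the
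\emph{total space} of its semi-universal deformation. In that example, however,
the base is a line on which the group acts linearly, and the two orbits are
precisely the two isomorphism classes. Two weaker forms of Rim's problem thus
remain, and we know of no earlier answer to either. Does $\Aut X$ always act on
the \emph{base}? And are the isomorphism classes in the base, whose foliated
structure was studied by Meersseman \cite{meersseman}, always the orbits of some
Lie group, whether or not this is $\Aut X$?

In this paper we answer both questions in the negative. If $E$ is an elliptic
curve and $X=\F_n\times E$, then $\Aut X$ acts on $\Def X$ if and only if $n\le4$.
For $n\ge5$ there is no action even to order three, and no infinitesimal one
(Theorem~\ref{main}). The Kuranishi space of $\F_n$ itself is smooth, so the group
does act there, but for $n\ge5$ no finite-dimensional Lie group has the
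isomorphism classes as its orbits (Theorem~\ref{orbits}).

For the first theorem we treat the algebra $R$ and its would-be derivations
together. The reductive part of the group reduces both the equations of $R$ and
the derivations to invariant tensors. The derivations must preserve the equations
and must commute with each other, and these two conditions already conflict in
degree three. Everything is over $\C$.

\section{Hirzebruch surfaces}\label{hirzebruch}

Fix $n\ge2$. Let $H$ be the vector space with basis $e_j=z^{-j}$, $1\le j\le n-1$,
and put $e_j=0$ for other $j$. If $f$ is a Laurent polynomial in $z$, write
$\langle f\rangle\in H$ for the sum of its terms in $z^{-1},\dots,z^{-(n-1)}$, and
$f_+$ for the sum of its terms of strictly positive degree. For $e\in H$, let
$Y_e$ be obtained from two copies of $\C\times\PP^1$, with coordinates $(z,y)$ and
$(z_1,y_1)$, by the gluing
\[
z_1=1/z,\qquad y_1=z^n\bigl(y+e(z)\bigr).
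\]
Then $Y=Y_0$ is $\F_n$. It is classical that $H^2(Y,T_Y)=0$, that the \v Cech
cocycles $e(z)\partial_y$ identify $H$ with $H^1(Y,T_Y)$, and that the $Y_e$ form
the Kuranishi family of $Y$, cf.\ \cite{manetti}.

We need the vector fields on $Y_e$. In the first chart such a field has the form
\[
\xi=p\,\partial_z+(\alpha+\beta y+uy^2)\,\partial_y,
\]
where $p,\alpha,\beta,u$ are entire functions of $z$. Writing $e'=de/dz$, one finds
$\xi(z_1)=-p/z^2$ and
\[
\xi(y_1)=z^n(\alpha-\beta e+ue^2+pe')+(\beta-2ue+np/z)\,y_1+z^{-n}u\,y_1^2 .
\]
The field is regular in the second chart exactly when these four coefficients are
regular at $z=\infty$. Three of the conditions say that
\[
p=p_0+p_1z+p_2z^2,\qquad \deg u\le n,\qquad \beta=b-np_2z+2(ue)_+
\]
for some constant $b$. The fourth determines $\alpha$ and imposes the equation
\begin{equation}\label{raw}
\bigl\langle pe'-(b-np_2z)e\bigr\rangle+\bigl\langle ue^2-2(ue)_+e\bigr\rangle=0 .
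\end{equation}

Taking $e=0$ we get $\g=H^0(Y,T_Y)=\fl\ltimes S$. Here
$\fl\cong\mathfrak{gl}_2$ consists of the fields
$A=p\,\partial_z+(b-np_2z)y\,\partial_y$, and $S$ is the abelian ideal with basis
$v_k=z^ky^2\partial_y$, $0\le k\le n$. We identify the polynomial $u$ with
$uy^2\partial_y\in S$. The first term of \eqref{raw} is the class of
$[A,e\partial_y]$, that is, the natural action $A\cdot e$ of $\fl$ on $H$. Denote
the second by $q^0_u(e)$. It is linear in $u$ and quadratic in $e$, and
\begin{equation}\label{efour}
q^0_{v_0}(e_2)=e_4,
\end{equation}
which is non-zero precisely when $n\ge5$. The calculation is unchanged when all
coefficients lie in a local Artin algebra $B$, and so gives the following.

\begin{prop}\label{fields}
Let $B$ be a local Artin algebra and $e\in H\otimes B$. The vector fields on $Y_e$
relative to $B$ correspond bijectively, and compatibly with base change, to the
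pairs $(A,u)\in(\fl\oplus S)\otimes B$ with $A\cdot e+q^0_u(e)=0$. \qed
\end{prop}

The Lie algebra $\g$ integrates to an action of $L\ltimes S$ on $Y$, defined over
$\Q$, where $L=\SL_2\times\C^*$. The factor $\C^*$, generated by $y\partial_y$, has
weight $-1$ on $H$, weight $0$ on $\fl$ and weight $1$ on $S$. In particular $S$
acts trivially on $H$. The subalgebra $\mathfrak{sl}_2$ is generated by
$M=\partial_z$ and $N=z^2\partial_z-nzy\,\partial_y$, which act by
\begin{equation}\label{sltwo}
\begin{aligned}
M e_j&=-j\,e_{j+1}, &\qquad M v_k&=k\,v_{k-1},\\
N e_j&=(n-j)\,e_{j-1}, & N v_k&=(k-n)\,v_{k+1}.
\end{aligned}
\end{equation}
Thus $H$ is the space of binary forms of degree $d=n-2$, with $e_j$ a multiple of
$x_1^{d+1-j}x_2^{j-1}$.

We recall also the isomorphism classes. The surface $Y_e$ is the projectivization
of the extension $0\to\cO(-n)\to\mathcal E\to\cO\to0$ on $\PP^1$ with class
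$e\in H^1(\cO(-n))$. Write $\mathcal E\cong\cO(-r)\oplus\cO(r-n)$ with
$0\le2r\le n$, so that $Y_e\cong\F_{n-2r}$. Then $r$ is the least integer with
$H^0(\mathcal E(r))\ne0$. Equivalently, it is the least integer for which $e$ lies
in
\[
\Sigma_r=\{e: fe=0\text{ in }H^1(\cO(r-n))\text{ for some }0\ne f\in H^0(\cO(r))\}.
\]
By Serre duality $e$ is a linear form on $H^0(\cO(d))$, and $fe=0$ means that it
vanishes on the multiples of $f$. Hence $\Sigma_0=\{0\}$, the cone $\Sigma_1$
consists of the multiples of $d$th powers of linear forms, and for $d\ge3$ the
cone $\Sigma_2$ consists of the forms $\ell_1^d+\ell_2^d$ and
$\ell_1^{d-1}\ell_2$. In that case $\Sigma_2$ is the closure of the $L$-orbit of
$x_1^d+x_2^d$ and is irreducible of dimension four, while $\Sigma_1$ has
dimension two.

\section{The Kuranishi space of the product}

Let $E$ be an elliptic curve with flat coordinate $\zeta$, and set $X=Y\times E$.
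The device of multiplying by a torus, which turns vector fields into
deformations, goes back to Kodaira and Spencer \cite{ks}. Since $H^i(Y,\cO)=0$ for
$i>0$, the K\"unneth formula gives
\[
T:=H^1(X,T_X)=H\oplus\g\oplus\C
\]
as a $\g$-module. We write its points as $\tau=(e,A,u,s)$, with $A\in\fl$ and
$u\in S$. An element $v\in S$ then acts by
\begin{equation}\label{linear}
v\cdot(e,A,u,s)=(0,0,[v,A],0).
\end{equation}

We use two standard facts \cite{gm,manetti}. The deformations of a compact complex
manifold $X$ over a local Artin algebra $(B,\m_B)$ are the gauge classes of
Maurer--Cartan elements of $K_X\otimes\m_B$, where $K_X$ is the Dolbeault complex
of $T_X$ with its usual bracket. A quasi-isomorphism of differential graded Lie
algebras induces a bijection on such gauge classes.

\begin{prop}\label{hull}
The completed local ring $R$ of $\Def X$ is the quotient of the ring of formal
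power series on $T$ by the components of the $H$-valued map
\[
\Phi^0(e,A,u,s)=A\cdot e+q^0_u(e).
\]
\end{prop}

\begin{proof}
By the K\"unneth formula, the inclusion of the differential graded Lie subalgebra
$(K_Y\oplus\C\,\partial_\zeta)\otimes\C[d\bar\zeta]$ into $K_X$ is a
quasi-isomorphism. An element of degree one of this subalgebra, with coefficients
in $\m_B$, has the form
$\omega+d\bar\zeta\,\phi+s\,d\bar\zeta\,\partial_\zeta$, where
$\omega\in K^1_Y\otimes\m_B$, $\phi\in K_Y^0\otimes\m_B$ and $s\in\m_B$. It is a
Maurer--Cartan element exactly when $\omega$ is one and
$\bar\partial\phi+[\omega,\phi]=0$. The last equation says that $\phi$ is a
relative vector field on the deformation of $Y$ defined by $\omega$. The gauge
group acts on $\omega$ as usual, transports $\phi$ accordingly, and fixes $s$.

The deformations of $X$ over $B$ are therefore classified by isomorphism classes
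of triples $(Y_B,\phi,s)$. Here $Y_B$ is a deformation of $Y$, $\phi$ is a
relative vector field on $Y_B$ vanishing on $Y$, and $s\in\m_B$. By
Proposition~\ref{fields}, every solution of $\Phi^0=0$ in $T\otimes\m_B$ defines
such a triple.

This map of functors is bijective on tangent spaces. To see that it is smooth, let
$B'\to B$ be surjective, and suppose that a triple $(Y_{B'},\phi',s')$ restricts,
up to a given isomorphism, to the triple defined by $(e,A,u,s)$. By versality of
the family $Y_e$, there are a lift $\tilde e$ of $e$ and an isomorphism
$Y_{B'}\cong Y_{\tilde e}$ extending the given one. Under this isomorphism $\phi'$
corresponds to a pair lifting $(A,u)$ and satisfying $\Phi^0=0$. The ring in the
statement is thus a hull in the sense of \cite{schlessinger}, and hulls are
unique.
\end{proof}

\section{Quadratic vector fields}

A quadratic vector field on $H$ is a map $e\mapsto Q(e^2)$, where
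$Q:\operatorname{Sym}^2H\to H$ is linear. Its derivative at $e$ in the direction
$h$ is $2Q(eh)$. The obstruction to an action will come from the following fact.

\begin{prop}\label{quadratic}
Let $n\ge5$, and let $v\mapsto Q_v$ be an $\SL_2$-equivariant linear map from $S$
to the quadratic vector fields on $H$. If the fields $Q_v$ commute with each
other, then $Q_{v_0}(e_2^2)=0$.
\end{prop}

\begin{proof}
Write $Q_k=Q_{v_k}$. The element $[M,N]$ has eigenvalue $n-2j$ on $e_j$ and $2k-n$
on $v_k$, so $Q_k(e_ie_j)$ is a multiple of $e_{i+j-k}$. Let
$K\subset\operatorname{Sym}^2H$ be the common kernel of the $Q_v$. It is a
submodule.

Suppose that $j$ is $1$ or $2$ and that $N(e_j^2)\in K$. Write
$Q_k(e_j^2)=c_k\,e_{2j-k}$ for $0\le k\le 2j-1$. The vectors on the right are
non-zero because $n\ge5$. Applying $N$ and using \eqref{sltwo}, we obtain
\begin{equation}\label{recursion}
(n-2j+k)\,c_k=(k-n)\,c_{k+1},\qquad 0\le k\le 2j-2 .
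\end{equation}
Hence the $c_k$ are either all zero or all non-zero.

First take $j=1$, which is allowed since $Ne_1=0$. We have $Q_k(e_1^2)=0$ for
$k\ge2$. Applying $M$ to $Q_2(e_1^2)=0$ gives
$Q_2(e_1e_2)=Q_1(e_1^2)=c_1e_1$. The value of $[Q_0,Q_2]$ at $e_1$ is therefore
\[
2Q_2\bigl(e_1\,Q_0(e_1^2)\bigr)-2Q_0\bigl(e_1\,Q_2(e_1^2)\bigr)=2c_0c_1e_1 .
\]
This vanishes, so $c_0=c_1=0$ and $e_1^2\in K$. Applying $M$ twice, we find that
$K$ also contains $e_1e_2$ and $e_2^2+2e_1e_3$.

Now $N(e_2^2)=2(n-2)e_1e_2\in K$, so we may take $j=2$. From here on $c_k$ refers
to this case. All the fields $Q_k$ vanish at $e_1$, so their derivatives $J_k$ at
that point commute. These satisfy
\[
J_ke_1=0,\qquad J_ke_3=2Q_k(e_1e_3)=-c_k\,e_{4-k}\qquad(0\le k\le 3).
\]
Thus $J_1J_3e_3=0$, while $J_3J_1e_3=c_1c_3e_1$. It follows that $c_1c_3=0$, and
then $c_0=0$ by \eqref{recursion}.
\end{proof}

\section{Note on discontinuous and infinitesimal actions}

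Put $R_3=R/\m^4$. We have assumed neither that an action is continuous nor that an
infinitesimal action integrates. Both kinds can, however, be replaced by algebraic
data.

\begin{prop}\label{algebraic}
Suppose that there is an action or an infinitesimal action on $\Def X$ to order
three. Then there are an algebraic action of $L$ on $R_3$ and an $L$-equivariant
linear map $v\mapsto D_v$ from $S$ to the derivations of $R_3$, both with the
natural linear parts, such that the $D_v$ commute.
\end{prop}

\begin{proof}
Given an infinitesimal action, let $D_v$ be the derivation by which $v$ acts. The
action of $\mathfrak{sl}_2$ on the finite-dimensional algebra $R_3$ integrates to
one of $\SL_2$. Let $Z$ be the derivation by which $y\partial_y$ acts. Its
semisimple part $Z_s$ is a derivation with the same linear part, and so has integer
eigenvalues. It commutes with $\mathfrak{sl}_2$. Moreover $[Z_s,D_v]=[Z,D_v]$,
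because $D_v$ is an eigenvector of $\operatorname{ad}Z$. So $Z_s$ generates the
required action of $\C^*$.

Given an action $\psi$ of the abstract group, we use only the rational points of
$L\ltimes S$. An automorphism of $R_3$ with unipotent linear part is unipotent, and
its logarithm is a derivation. For $v\in S(\Q)$ put $D_v=\log\psi(v)$. These
derivations commute and depend additively, hence $\Q$-linearly, on $v$. Extend them
linearly to $S$.

For the same reason $\psi$ is given by polynomials on the rational points of the
two elementary unipotent subgroups $x_\pm(t)$ of $\SL_2$. A matrix with non-zero
upper right entry can be written as $x_-(a)x_+(b)x_-(c)$, where $a,b,c$ are regular
functions on that open set, defined over $\Q$. On its rational points $\psi$
therefore agrees with a morphism of varieties. By density this morphism is
multiplicative wherever that makes sense, so it extends by translation to an
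algebraic action of $\SL_2$. The extension agrees with $\psi$ on $\SL_2(\Q)$. Again
by density, it has the natural linear part and makes $v\mapsto D_v$ equivariant.

Finally, let $g$ be the automorphism of $R_3$ assigned to $2\in\C^*$. Its
eigenvalues are integral powers of $2$, so its generalized eigenspaces define a
grading of $R_3$, that is, an action of $\C^*$ with the natural linear part. This
grading is preserved by $\SL_2$. The $D_v$, being eigenvectors for conjugation by
$g$, are homogeneous of the required degree.
\end{proof}

\section{Actions on the Kuranishi space}

We can now compare the condition that the $D_v$ preserve the equations of
$\Def X$ with the condition that they commute.

\begin{thm}\label{main}
Let $X=\F_n\times E$, where $E$ is an elliptic curve. If $n\le4$, then $\Aut X$
acts on $\Def X$. If $n\ge5$, then there is neither an action nor an infinitesimal
action on $\Def X$, even to order three.
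\end{thm}

\begin{proof}
Let $n\ge5$, and suppose that we have the data of Proposition~\ref{algebraic}. Let
$P$ be the ring of polynomials on $T$ and $\n$ the ideal of the origin. We write
$O(k)$ for terms in $\n^k$.

We first make the equations equivariant. An $L$-equivariant splitting of
$\m/\m^4\to\m/\m^2$ gives an equivariant surjection $P\to R_3$. Let $J$ be its
kernel. This presentation differs from that of Proposition~\ref{hull} by a
substitution $\tau\mapsto\tau+\theta(\tau)+O(3)$ with $\theta$ quadratic. So $J$ is
generated by $\n^4$ and the components of
\begin{equation}\label{changed}
A\cdot e+\bigl(q^0_u(e)+\theta_A\cdot e+A\cdot\theta_e\bigr),
\end{equation}
where $\theta_A$ and $\theta_e$ are the components of $\theta$ in $\fl$ and $H$.
The components of $A\cdot e$ are linearly independent, since $\fl$ contains the
scalars. Hence $J\cap\n^3$ is spanned by $\n^4$ and by their products with linear
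forms. In particular,
\begin{equation}\label{vanish}
\text{the cubic part of an element of }J\cap\n^3\text{ vanishes where }A\cdot e=0 .
\end{equation}

Taking quadratic parts identifies $J/(J\cap\n^3)$ with the $L$-module $H^*$. Since
$L$ is reductive, there is an equivariant map $\Phi=A\cdot e+C$ from $T$ to $H$,
with $C$ cubic, whose components lie in $J$. By equivariance under $\C^*$, every
monomial of $C$ has degree in $e$ one more than its degree in $u$. Therefore
\[
C=q_u(e)+(\text{terms linear in }e\text{ and quadratic in }(A,s)),
\]
with $q_u(e)$ linear in $u$ and quadratic in $e$. Apply \eqref{vanish}, at
$A=0$ and $s=0$, to the difference of $\Phi$ and \eqref{changed}. This shows that
$q_u(e)\equiv q_u^0(e)$ modulo $\fl\cdot e$. By \eqref{efour} and \eqref{sltwo},
\begin{equation}\label{transverse}
q_{v_0}(e_2)\notin\fl\cdot e_2=\C e_1+\C e_2+\C e_3 .
\end{equation}

Next, using an equivariant linear section of $\n/\n^4\to\m/\m^4$, lift $D_v$ to a
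polynomial vector field $(\delta_ve,\delta_vA,\delta_vu,\delta_vs)$ on $T$ of degree
at most three, depending linearly and equivariantly on $v$. These fields preserve
$J$, and their brackets have components in $J$. After changing the sign of all of
them if necessary, \eqref{linear} gives $\delta_vu=[v,A]+O(2)$, while the other
three components are $O(2)$. By equivariance under $\C^*$, every monomial of
$\delta_ve$ has degree in $e$ two more than its degree in $u$. Thus
\[
\delta_ve=Q_v(e^2)+(\text{cubic terms not involving }u),
\]
where $v\mapsto Q_v$ is $\SL_2$-equivariant.

The derivative along $D_w$ of a cubic term not involving $u$ is $O(4)$. So the
component in $H$ of the bracket of the lifts of $D_v$ and $D_w$ is
$[Q_v,Q_w](e)+O(4)$. By \eqref{vanish} at $A=0$, the fields $Q_v$ commute.
Proposition~\ref{quadratic} now gives $Q_{v_0}(e_2^2)=0$.

On the other hand, the derivative of $\Phi$ along $D_v$ has components in $J$, and
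it equals
\[
\delta_vA\cdot e+A\cdot Q_v(e^2)+q_{[v,A]}(e)+O(4).
\]
By \eqref{vanish},
\[
A\cdot Q_v(e^2)+q_{[v,A]}(e)\in\fl\cdot e\qquad\text{whenever }A\cdot e=0 .
\]
Take $e=e_2$, $v=v_0$ and $A=z\partial_z-2y\partial_y$. Then $A\cdot e_2=0$ and
$[v_0,A]=2v_0$. Since $Q_{v_0}(e_2^2)=0$, we get
$2q_{v_0}(e_2)\in\fl\cdot e_2$, contradicting \eqref{transverse}.

It remains to treat $n\le4$. For $n\le1$ we have $H^2(X,T_X)=0$, so $\Def X$ is
smooth. For $2\le n\le4$ we claim that $q_u^0(e)=B(u,e)\cdot e$ for some bilinear
map $B:S\times H\to\fl$. When $n$ is $2$ or $3$ this is clear, as $\fl$ maps onto
$\operatorname{End}H$.

When $n=4$, the cone $\Sigma_1$ is defined by a non-degenerate quadratic form
$\Delta$, and $\fl$ consists of the scalars and the infinitesimal rotations of
$\Delta$. For $0\ne e\in\Sigma_1$ we have $Y_e\cong\F_2$, which has seven
independent vector fields, whereas $\dim\g=9$. By Proposition~\ref{fields} the
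vectors $A\cdot e+q_u^0(e)$ span a plane, necessarily the tangent plane
$\fl\cdot e$ of $\Sigma_1$. So the field $q^0_u$ is tangent to $\Sigma_1$. After
subtracting a linear form times the Euler field, we may assume that it annihilates
$\Delta$. By exactness of the Koszul complex it is then a combination of rotations
with linear coefficients. This proves the claim.

The substitution $A\mapsto A-B(u,e)$ has identity linear part and identifies
$\Def X$ with its tangent cone $A\cdot e=0$. Each automorphism of $X$ lifts to an
automorphism of $R$, so the linear action of $\Aut X$ preserves this cone.
\end{proof}

\section{Isomorphism classes and orbits}

We return to the surface $Y=\F_n$, whose Kuranishi space is the germ of $H$ at $0$.
For $n\le4$ the description in Section~\ref{hirzebruch} shows that the isomorphism
classes are the orbits of the linear action of $\Aut Y$. (For $n\le 1$ the space is
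a point.)

Let $n\ge5$. Suppose that a real or complex Lie group acts locally and
holomorphically near $0$, and that its orbits are the isomorphism classes or their
connected components. Choose a small ball $V$ about $0$ and put
$U=(\Sigma_2\setminus\Sigma_1)\cap V$. The complex span $\h$ of the infinitesimal
generators is a Lie algebra of holomorphic vector fields on $V$. These fields
vanish at $0$, are tangent to $\Sigma_1$ and $\Sigma_2$, and span a space of
dimension four at every point of $U$. Call a Lie algebra with these three
properties {\bf adapted}. We rule out finite-dimensional ones by a local version of
the anticanonical fibration of a homogeneous space, cf.\ \cite{tits,ho}.

\begin{thm}\label{orbits}
For $n\ge5$ every adapted Lie algebra is infinite-dimensional. Consequently the
isomorphism classes in $\Def\F_n$ are the orbits of a local holomorphic action of a
finite-dimensional Lie group if and only if $n\le4$.
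\end{thm}

\begin{proof}
Suppose that $\h$ is adapted and finite-dimensional. The singular locus of $U$ is
invariant under the local flows of $\h$ and has dimension less than four, so it is
empty.

The normalization of the irreducible cone $\Sigma_2$ is the spectrum of a
non-negatively graded domain with $\C$ in degree zero. It thus has a single point
over $0$, and the preimage of $V$ in it is connected. The complement of $U$ in this
preimage has codimension two. By the extension theorems of Riemann and Levi
\cite{gr}, $U$ is connected, every holomorphic function on $U$ has a limit at $0$,
and every meromorphic function on $U$ is meromorphic on $\Sigma_2\cap V$. In
particular, any two points of $U$ are joined by a succession of flows of $\h$.

The products $\xi_1\wedge\dots\wedge\xi_4$ with $\xi_i\in\h$ span a non-zero
finite-dimensional $\h$-module of sections of $\wedge^4T_U$. Let $W$ be an
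irreducible submodule. The set of common zeros of $W$ is invariant under the flows
and is not all of $U$, so it is empty.

Suppose first that $W=\C\sigma$. Let $\sigma_0$ be the exterior product of a basis
of $\fl$, regarded as linear vector fields on $H$. Then $g=\sigma_0/\sigma$ is
holomorphic on $U$. It vanishes along the ray through $x_1^{d-1}x_2$, where the
orbit of $\fl$ has dimension three. For $e=x_1^d+x_2^d$, however, we have
$\sigma_0(\lambda e)=\lambda^4\sigma_0(e)\ne0$ in $\wedge^4H$, while
$\sigma(\lambda e)=O(|\lambda|^4)$ because $\h$ vanishes at $0$. Along this ray
$|g|$ is bounded away from zero. So $g$ has no limit at $0$, a contradiction.

Hence $\dim W\ge2$. The radical of $\h$ acts on $W$ by scalars, so a Levi
subalgebra $\fs$ acts irreducibly and non-trivially. The linear part of a field
tangent to $\Sigma_1$ preserves the rational normal curve and therefore lies in
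$\fl$. The fields in $\h$ with zero linear part form a nilpotent ideal, since
brackets with them raise the order of vanishing and $\h$ is finite-dimensional.
Taking linear parts thus identifies $\fs$ with $\mathfrak{sl}_2\subset\fl$.

Evaluation of sections gives a holomorphic map $U\to\PP(W^*)$. It carries the flows
of $\h$ to one-parameter subgroups of $\SL_2$, so its image lies in a single orbit
$\SL_2/\Gamma$. This orbit is not a point, as $W$ is irreducible. The algebraic
subgroup $\Gamma$ is either reductive or contained in a Borel subgroup.

If $\Gamma$ is reductive, then $\SL_2/\Gamma$ is affine and embeds as a closed
orbit in a representation. Our map then has a limit at $0$, which lies in that
orbit. Since the flows of $\fs$ fix $0$, the limit is fixed by $\SL_2$. This is
impossible.

If $\Gamma$ lies in a Borel subgroup, we obtain an $\fs$-equivariant holomorphic
map $f:U\to\PP^1$. Let $\Omega\subset\PP(H)$ be the three-dimensional $\SL_2$-orbit
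of $[x_1^d+x_2^d]$, and let $\Lambda$ be the total space of the tautological line
bundle on $\Omega$. It is a smooth open part of the blow-up of $\Sigma_2$ at $0$.
Near the zero section $\Omega$, the map $f$ is meromorphic on $\Lambda$ and the
fields of $\fs$ lift to $\Lambda$. On $\Omega$ the lifts are the fields induced by
the linear parts, and these are transitive. The indeterminacy locus of $f$ has
codimension at least two in $\Lambda$ and is invariant under the lifts, so it does
not meet $\Omega$. Thus $f$ restricts to an $\SL_2$-equivariant map
$\Omega\to\PP^1$.

But the stabilizer of $[x_1^d+x_2^d]$ contains the matrices
\[
\begin{pmatrix}\epsilon&0\\0&\epsilon^{-1}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad \epsilon=\exp(\pi i/d).
\]
The first fixes only $0$ and $\infty$ in $\PP^1$, and the second interchanges them.
So no such map exists.
\end{proof}

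\section{Afterword: Other dimensions}

The proof of Theorem~\ref{main} allows $s$ to range over any vector space on which
$\g$ acts trivially. If $Y$ is replaced by $Y\times\PP^k$, the Kuranishi family
becomes $Y_e\times\PP^k$. The only change in Proposition~\ref{hull} is then that
$s$ acquires further free components, namely the vector fields on $\PP^k$. Hence
$\F_5\times\PP^k\times E$ admits neither an action nor an infinitesimal action on
its Kuranishi space, and there are projective examples in every dimension at least
three.

For infinitesimal actions on projective manifolds this dimension is the least
possible. Curves, and surfaces of negative Kodaira dimension, have
$H^2(X,T_X)=0$, so their Kuranishi spaces are smooth. For any other projective
surface the identity component of $\Aut X$ is an abelian variety. It acts trivially
on $H^1(X,T_X)$, and the zero derivations give an infinitesimal action.

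Our obstructed examples depend on $H^1(X,\cO_X)$ being non-zero. We have not
treated simply connected manifolds, nor the corresponding question for isolated
singularities.

\end{document}
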